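\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A Uniformization Theorem for Geometric Graphs in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every triangulation of the topological plane whose edge weights are bounded below by a positive constant can be drawn as a geometric triangulation of a convex domain on which the weights form an equilibrium stress. If the network is recurrent, the domain is the whole plane; this applies to the uniform infinite planar triangulation. For bounded degrees and weights we prove a uniformization theorem: a recurrent network is realized on the plane, uniquely up to affine maps, and a transient network is realized on the disk but not on the plane. Furthermore, we show that the Liouville theorem for planar Delaunay triangulations extends neither to positive harmonic functions nor to any dimension $d\ge3$.
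\end{abstract}
\maketitle

\section{Introduction}

The uniformization theorem states that a simply connected open Riemann surface is conformally equivalent to the plane or to the unit disk, and Liouville's theorem shows that the two cases exclude each other. We study the same alternative for networks. A \emph{plane triangulation} is a simplicial complex $T$ homeomorphic to $\R^2$, with vertex set $V$ and edge set $E$. A weight $c:E\to(0,\infty)$ makes $T$ a network with Laplacian
\[
\Delta_cu(p)=\sum_{q\sim p}c_{pq}\bigl(u(q)-u(p)\bigr),
\]
and $u$ is \emph{harmonic} if $\Delta_cu=0$. The network has the \emph{Liouville property} if its bounded harmonic functions are constant, and the \emph{strong Liouville property} if its positive harmonic functions are constant. A recurrent network has both properties.

A \emph{realization} of $(T,c)$ on a convex open set $\Omega\subset\R^2$ is a homeomorphism $F:T\to\Omega$ that is affine on each face and satisfies
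\[
\sum_{q\sim p}c_{pq}\bigl(F(q)-F(p)\bigr)=0\qquad\text{for all }p\in V.
\]
In other words, it is a geometric triangulation of $\Omega$, isomorphic to $T$, for which $c$ is an equilibrium stress. Liu, Luo, Luo and Rao \cite[Theorem 1.1]{LLLR} recently proved that \emph{a network with a realization on $\R^2$ has the Liouville property}. Their theorem starts from a given drawing. Our goal is to determine when a drawing exists, on which domain, and whether it is unique. The first main result is the following.

\begin{theorem}\label{thm:exist}
Let $T$ be a plane triangulation and suppose $\inf_Ec>0$. Then $(T,c)$ has a realization on some convex open set. Moreover:
\begin{enumerate}
\item[(a)] $(T,c)$ has the strong Liouville property if and only if all of its realizations are on the whole plane;
\item[(b)] $(T,c)$ has the Liouville property if and only if none of its realizations lies between two parallel lines.
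\end{enumerate}
\end{theorem}

There is no assumption on the degrees. The simple (type III) uniform infinite planar triangulation is almost surely a plane triangulation \cite{AS} and is almost surely recurrent \cite{GN}, so it is covered by the case $c\equiv1$.

\begin{corollary}
Every plane triangulation on which simple random walk is recurrent can be drawn as a locally finite geometric triangulation of $\R^2$ with each vertex at the barycenter of its neighbors. In particular, this holds almost surely for the simple uniform infinite planar triangulation.
\end{corollary}

We say that $(T,c)$ has \emph{bounded geometry} if, for some $D$, all degrees are at most $D$ and $1/D\le c\le D$. In this case we obtain a dichotomy together with rigidity.

\begin{theorem}\label{thm:unif}
Let $(T,c)$ have bounded geometry.
\begin{enumerate}
\item[(a)] If $(T,c)$ is recurrent, then it has a realization on $\R^2$, and any two of its realizations differ by an affine map.
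\item[(b)] If $(T,c)$ is transient, then it has a realization on every nonempty bounded convex open set, and none on $\R^2$.
\end{enumerate}
\end{theorem}

Thus, under bounded geometry, the theorem of \cite{LLLR} has a converse. Recurrence, the Liouville property and the existence of a realization on the plane are equivalent, and a geometric triangulation of the plane is determined up to affine maps by its equilibrium stress. Nothing is assumed about the shapes of the triangles.

Theorem \ref{thm:unif} is the counterpart, for equilibrium drawings, of the circle packing type theorem of He and Schramm \cite{HS} and of Schramm's rigidity theorem \cite{Sch}. For finite graphs, equilibrium drawings are provided by Tutte's theorem \cite{Tutte,Floater}, and for periodic graphs by \cite{CdV,DF}. Gwynne, Miller and Sheffield \cite{GMS} study Tutte embeddings of particular random maps. Basok, Chelkak, Laslier and Russkikh \cite{BCLR} prove convergence theorems for harmonic functions on given embeddings. The equivalence of recurrence and the Liouville property for planar graphs of bounded degree is due to Benjamini and Schramm \cite{BS}. We know of no earlier existence or uniqueness theorem for equilibrium drawings of general infinite triangulations.

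Our realizations are limits of finite Tutte embeddings. The difficulty is that such a limit might omit a slit, and that on the plane no boundary condition is available to force uniqueness. Several ingredients come from earlier work. Lemma \ref{lem:ring} is a quantitative form of the $K_{3,3}$ argument used to prove Tutte's theorem, and it plays the role of the ring lemma of \cite{RS}. The rectangles in Section \ref{sec:unique} are those of \cite{BSST,BS}. The continuity argument there is modeled on the uniqueness theory of linear Beltrami equations \cite[Chapter 6]{AIM}. The boundary parametrization in Section \ref{sec:transient} is that of \cite{GMS}. We do not prove uniqueness for unbounded degrees, and in particular not for the uniform infinite planar triangulation.

A related question is how far the theorem of \cite{LLLR} can be strengthened in its main example, the cotangent Laplacian of a Delaunay triangulation. In $\R^d$ this Laplacian has the weights $c_{pq}=|C_p\cap C_q|/|p-q|$, where $C_p$ is the Voronoi cell of $p$ and $|C_p\cap C_q|$ is a $(d-1)$-dimensional volume; see \cite{BG}.

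\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item[(a)] Some Delaunay triangulation of $\R^2$ has a nonconstant positive harmonic function.
\item[(b)] For every $d\ge3$, some Delaunay triangulation of $\R^d$ has a nonconstant bounded harmonic function.
\end{enumerate}
\end{theorem}

\medskip\noindent{\bf Organization.}
In Section \ref{sec:exist} we recall Tutte's theorem and prove Theorem \ref{thm:exist}. The two parts of Theorem \ref{thm:unif} are proved in Sections \ref{sec:unique} and \ref{sec:transient}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:examples}.

\section{Tutte's theorem and a proof of Theorem \ref{thm:exist}}\label{sec:exist}

Functions on $V$ are extended affinely over the faces. We write $\osc_fw$ for the oscillation of $w$ on a face $f$, and $\En(w)=\sum_{pq\in E}c_{pq}|w(p)-w(q)|^2$. Let $(X_k)$ be the random walk with transition probabilities $c_{pq}/c_p$, where $c_p=\sum_qc_{pq}$, and let $\tau_A$ be its hitting time of $A$. The Green function $G(p,q)$ is the expected number of visits to $q$ divided by $c_q$. See \cite{LP} for the standard facts on networks used below. Infinite paths in the graph are always self-avoiding.

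Fix an exhaustion $T_1\subset T_2\subset\cdots$ of $T$ by subcomplexes homeomorphic to closed disks. Let $\tau_n$ be the hitting time of $\partial T_n$, and let $G_n$ be the Green function of the walk killed at $\tau_n$, extended by zero. For $p$ interior to $T_n$ and $z\in\partial T_n$, put
\begin{equation}\label{eq:hm}
\omega_n(p,z)=\PP_p(X_{\tau_n}=z)=\sum_{q\sim z}G_n(p,q)c_{qz}.
\end{equation}

\begin{theorem}[Tutte \cite{Tutte}, Floater \cite{Floater}]
Suppose $F$ sends the boundary vertices of $T_n$, in cyclic order, to the corners of a strictly convex polygon and is harmonic at the interior vertices. Then $F$ is a homeomorphism of $T_n$ onto the polygon.
\end{theorem}

Such a map is called a \emph{Tutte embedding}. Call a function $w$ on the vertices of $T$ or $T_n$ \emph{unimodal} if, for every $t$, each of the sets $\{w>t\}$ and $\{w<t\}$ is empty or spans a connected subgraph. If $F$ is a Tutte embedding or a realization and $\ell$ is affine, then $\ell\circ F$ is unimodal, because the image of $F$ is convex.

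\begin{lemma}\label{lem:ring}
Let $w$ be unimodal on $T$ or $T_n$. Suppose that a vertex $p$ and its $k$ neighbors are interior, that $w$ is harmonic at them, and that all transition probabilities along edges leaving them are at least $a$. Then for any faces $f,f'$ containing $p$,
\[
\osc_{f'}w\le2(1+3/a)^{k+1}\osc_fw.
\]
\end{lemma}

\begin{proof}
Let $f=pqr$ and $M=1+3/a$, and assume $w(p)=0$. Suppose that $t_0>\osc_fw$ and that some neighbor $z$ of $p$ has $|w(z)|>M^{k+1}t_0$. It suffices to reach a contradiction. For some $t=M^jt_0$ with $0\le j\le k$, no neighbor of $p$ has $|w|\in(t,Mt]$.

Walk along the link of $p$ from $q$ away from $r$, and from $r$ away from $q$, stopping just before the first vertex with $|w|>t$. These two paths and the one-point path $p$ are disjoint, and $|w|\le t$ on them. The last vertex $v$ of each path has a neighbor with $|w|>Mt$. By harmonicity, $v$ has another neighbor at which the increment of $w$ has the opposite sign and size greater than $a(M-1)t=3t$. Hence $v$ is adjacent to both of the connected sets $\{w>t\}$ and $\{w<-t\}$.

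Insert a new vertex in $f$ and join it to $p,q,r$. The new vertex and the two connected sets are each adjacent to all three paths. This is a $K_{3,3}$ minor in a planar graph, which is impossible.
\end{proof}

By following a chain of faces, we obtain for any two faces $f,f'$ a constant $C(f,f')$ such that
\begin{equation}\label{eq:chain}
\osc_{f'}(\ell\circ F_n)\le C(f,f')\,\osc_f(\ell\circ F_n)
\end{equation}
for all large $n$, all Tutte embeddings $F_n$ of $T_n$, and all affine $\ell$.

The lower bound on the weights enters only through the next lemma.

\begin{lemma}\label{lem:twopaths}
Suppose $\inf c>0$. Let $\En(g)<\infty$, and let $g_k$ be finitely supported functions with $g_k\to g$ pointwise and $\En(g-g_k)\to0$. If $0\le a<b$, there cannot be both an infinite path $\gamma$ on which $g\le a$ and an infinite path $\beta$ on which $g\ge b$.
\end{lemma}

\begin{proof}
Suppose both exist. Join the first vertex of $\gamma$ to the first vertex of $\beta$ by a path $\sigma$, and put $\epsilon_k=\max_\sigma|g-g_k|$. Since $T$ has one end, a path $\sigma_k$ avoiding the support of $g_k$ leads from $\beta$ back to $\gamma$. Together with initial parts of $\beta$ and $\gamma$, the paths $\sigma$ and $\sigma_k$ form a loop.

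Consider $\Phi=(g,g-g_k):T\to\R^2$ and a point $(s,t)$ with $a<s<b$ and $\epsilon_k<t<s$. The image of the loop meets the vertical line through this point only along $\sigma$ and $\sigma_k$. The image of $\sigma$ passes from left to right below the point, and the image of $\sigma_k$, which lies on the diagonal, passes back above it. So the winding number about $(s,t)$ is one. As $T$ is simply connected, $(s,t)\in\Phi(T)$. Therefore
\[
\frac{b^2-a^2}{2}-o(1)\le\area\Phi(T)\le\sum_f\osc_fg\cdot\osc_f(g-g_k)\le\frac{2}{\inf c}\sqrt{\En(g)\En(g-g_k)}.
\]
The right side tends to zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:decay}
Suppose $\inf c>0$.
\begin{enumerate}
\item[(a)] If $A\subset V$ is finite and $\gamma$ is an infinite path disjoint from $A$, then $\PP_p(\tau_A<\tau_\gamma)\to0$ as $p\to\infty$.
\item[(b)] If the network is transient and $o\in V$, then $G(o,p)\to0$ as $p\to\infty$.
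\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g(p)=\PP_p(\tau_A<\tau_\gamma)$. For large $k$, let $g_k$ minimize the energy among functions that equal $1$ on $A$ and vanish on $\gamma$ and off the interior of $T_k$. Then $g_k\uparrow g$, and $\En(g_k-g_l)=\En(g_k)-\En(g_l)$ for $k<l$. Hence $\En(g-g_k)\to0$.

If $g(p)>b>0$, the maximum principle for some $g_k$ joins $p$ to $A$ within $\{g>b\}$. So if $\{g>b\}$ were infinite, it would contain an infinite path. This contradicts Lemma \ref{lem:twopaths} with $a=0$.

(b) Argue in the same way with $g=G(o,\cdot)$, $g_k=G_k(o,\cdot)$ and $A=\{o\}$, using $\En(g_l-g_k)=g_l(o)-g_k(o)$. Since $g$ is superharmonic with infimum $0$, the set $\{g\le b/2\}$ is nonempty and its components are infinite. This provides $\gamma$.
\end{proof}

\begin{proposition}\label{prop:limit}
Suppose $\inf c>0$. Let $F_n$ be Tutte embeddings of $T_n$ that converge pointwise to $F$ along a subsequence. If $F(V)$ is not contained in a line, then $F$ is a realization on a convex open set.
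\end{proposition}

\begin{proof}
The map $F$ is harmonic. By \eqref{eq:chain}, no nonzero linear function of $F$ is constant on a face, so all faces have nondegenerate images. As limits of embedded triangles, these images have disjoint interiors, are coherently oriented, and have angle sum $2\pi$ at each vertex. Thus $F$ is a local homeomorphism. It is injective, since otherwise two open faces would overlap. So $F$ is a homeomorphism onto a connected open set $\Omega$.

Suppose $\Omega$ is not convex. Take two points that do not see each other in $\Omega$ and a polygonal path between them with the fewest segments. Its first two segments form an arc $\sigma=[z_1,z_2]\cup[z_2,z_3]\subset\Omega$ with $[z_1,z_3]\not\subset\Omega$. After prolonging $\sigma$ slightly at both ends, the closed triangle $\Theta=z_1z_2z_3$ has a point $\zeta\in\partial\Omega$ in its interior. Let $\ell$ be affine with $\ell(z_1)=\ell(z_3)=0$ and $\ell(z_2)=1$, and put $\delta=\ell(\zeta)/2>0$.

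Choose $m$ with $\sigma\subset F(\operatorname{int}T_m)$, and let $A$ be the vertex set of $T_m$. For large $n$ we also have $\sigma\subset F_n(\operatorname{int}T_m)$. Hence edges and faces not in $T_m$ miss $\sigma$, both under $F$ and under $F_n$. By convexity, $\Theta$ lies in the interior of $F_n(T_n)$.

Infinitely many faces have $F$-images meeting $\operatorname{int}\Theta\cap\{\ell>\delta\}$, because this set is a neighborhood of $\zeta$. If such a face is not in $T_m$, its image misses $\sigma$, so its vertex with the largest value of $\ell\circ F$ is mapped into $\operatorname{int}\Theta\cap\{\ell>\delta\}$. Therefore
\[
P=\{p\in V\setminus A: F(p)\in\operatorname{int}\Theta,\ \ell(F(p))>\delta\}
\]
is infinite. Also, $\ell$ takes negative values on $\Omega$ near $z_1$, and every vertex has a neighbor with a smaller value of $\ell\circ F$. So there is an infinite path $\gamma$, disjoint from $A$, on which $\ell\circ F<0$. Let $\gamma_k$ consist of its first $k$ vertices.

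Fix $p\in P$ and $k$. Take $n$ so large that $F_n(p)\in\Theta$, $\ell(F_n(p))>\delta$, and $\ell\circ F_n<0$ on $\gamma_k$. Run the walk from $p$ until the first time $\tau$ at which $X_\tau\in A$ or $F_n(X_\tau)\notin\Theta$. Before time $\tau$ it visits only interior vertices of $T_n$, so $\ell(F_n(X_{j\wedge\tau}))$ is a bounded martingale and $\tau<\infty$ almost surely. The edges it uses miss $\sigma$. Thus it can leave $\Theta$ only through $[z_1,z_3]$, and then $\ell(F_n(X_\tau))<0$. Since $\ell\le1$ on $\Theta$, optional stopping gives
\[
\delta<\PP_p\bigl(X_\tau\in A,\ F_n(X_\tau)\in\Theta\bigr)\le\PP_p(\tau_A<\tau_{\gamma_k}).
\]
Letting $k\to\infty$, we get $\PP_p(\tau_A<\tau_\gamma)\ge\delta$ on the infinite set $P$. This contradicts Lemma \ref{lem:decay}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Take any Tutte embeddings $F_n$ of $T_n$, and compose them with affine maps so that they all agree on a fixed face $f_0$. By \eqref{eq:chain}, they are bounded at each vertex. A subsequence converges, and its limit is a realization by Proposition \ref{prop:limit}.

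We next observe the following.
\begin{quote}
$(*)$ Let $I_n$ be a proper arc of boundary vertices of $T_n$ and $\lambda_n>0$. If $\lambda_n\omega_n(\cdot,I_n)$ converges pointwise to $h$ along a subsequence, then $h=\ell\circ F$ for some realization $F$ and some affine $\ell$.
\end{quote}
Indeed, place the boundary vertices on a circle, with those of $I_n$ near $(\lambda_n,0)$ and the others near $(0,0)$. We can do this so that the first coordinate of the Tutte embedding is within $1/n$ of $\lambda_n\omega_n(\cdot,I_n)$. After normalizing as above, this coordinate is $\ell_n\circ F_n$ with $\ell_n$ affine. The function $\ell_n$ is determined by the values on $f_0$, so it converges. This proves $(*)$.

(a) A convex open set other than $\R^2$ lies in a half-plane, so a realization on it gives a nonconstant positive harmonic function. Conversely, let $u>0$ be harmonic with $u(p)>u(q)$. For large $n$, the formula $u=\sum_z\omega_n(\cdot,z)u(z)$ yields $z_n\in\partial T_n$ with
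\[
\omega_n(p,z_n)/\omega_n(q,z_n)\ge u(p)/u(q).
\]
The nonnegative harmonic functions $\omega_n(\cdot,z_n)/\omega_n(q,z_n)$ equal $1$ at $q$, so they are bounded at each vertex. A subsequence converges to a nonconstant $h\ge0$. By $(*)$, some realization lies in a half-plane.

(b) A realization between two parallel lines gives a nonconstant bounded harmonic function. Conversely, let $0\le u\le1$ be harmonic with $u(p)>u(q)$, and put $\varphi=G_n(p,\cdot)-G_n(q,\cdot)$. By the maximum principle, every component of $\{\varphi>0\}$ contains $p$ and every component of $\{\varphi<0\}$ contains $q$. So both sets are connected. By \eqref{eq:hm}, a boundary vertex at which $\mu=\omega_n(p,\cdot)-\omega_n(q,\cdot)$ is positive is adjacent to the first set, and one at which $\mu$ is negative is adjacent to the second.

Disjoint paths in a disk cannot have interlaced endpoints. Hence some arc $I_n$ contains all vertices with $\mu>0$ and none with $\mu<0$. Then
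\[
\omega_n(p,I_n)-\omega_n(q,I_n)\ge\sum_z\mu(z)u(z)=u(p)-u(q).
\]
So a subsequence of $\omega_n(\cdot,I_n)$ converges to a nonconstant $h$ with $0\le h\le1$, and $(*)$ applies.
\end{proof}

\section{Uniqueness for recurrent networks}\label{sec:unique}

In this section we prove Theorem \ref{thm:unif}(a). The network is recurrent and has bounded geometry, and constants $C$ depend only on $D$. Theorem \ref{thm:exist} provides a realization on $\R^2$, so only uniqueness remains.

Orient $T$, and fix a face $f_0$ and a vertex $o$ of $f_0$. All harmonic functions in this section vanish at $o$. A harmonic function $w$ has a \emph{conjugate} $w^*$ on the faces, defined by $w^*(f_0)=0$ and
\begin{equation}\label{eq:conj}
w^*(f_L)-w^*(f_R)=c_{pq}\bigl(w(q)-w(p)\bigr),
\end{equation}
where $f_L$ and $f_R$ lie to the left and right of the edge from $p$ to $q$. It is harmonic on the dual graph with weights $1/c$.

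Cut $T$ into closed \emph{cells} by shrinking each face to a smaller triangle, thickening each edge to a quadrilateral, and thickening each vertex to a polygon. The corners of the cells are the incident pairs $(p,f)$. We call $(o,f_0)$ the \emph{base point}. Put
\[
Z_w(p,f)=w(p)+iw^*(f).
\]
Extend $Z_w$ affinely over the triangles and over the quadrilaterals, the latter viewed as unit squares. Extend it over each polygon by coning to a center, where $Z_w$ is the mean of the corner values. Then $Z_w:T\to\mathbb C$ is continuous and depends linearly on $w$.

We use the norm $\|z\|=\max(|\mathrm{Re}\,z|,|\mathrm{Im}\,z|)$ and the squares $Q_s=\{\|z\|\le s\}$. The map $Z_w$ has the following properties.
\begin{enumerate}
\item[(Z1)] The quadrilateral of $e=pq$ is mapped onto a rectangle $R_e$ with sides $|w(q)-w(p)|$ and $c_{pq}|w(q)-w(p)|$. The map preserves orientation unless $R_e$ is a point.
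\item[(Z2)] The triangle of a face is mapped onto a horizontal side of $R_e$, where $e$ is its edge with the largest increment of $w$. The polygon of a vertex $p$ is mapped onto a vertical segment $J_p$, which is covered by the rectangles of the edges at $p$. If $J_p$ is not a point, it is covered by the left sides of the rectangles $R_{pq}$ with $w(q)>w(p)$.
\item[(Z3)] A point at which $\|Z_w\|\ge r$ can be joined to infinity within $\{\|Z_w\|\ge r\}$.
\item[(Z4)] Call $z$ \emph{generic} if $\mathrm{Re}\,z$ is not a value of $w$ and $\mathrm{Im}\,z$ is not a value of $w^*$. If $U$ is open and relatively compact and $z\notin Z_w(\partial U)$ is generic, then $\deg(Z_w,U,z)$ is the number of preimages of $z$ in $U$.
\end{enumerate}
The last statement in (Z2) holds because the values of $w^*$ around $p$ form a closed sequence, whose increasing steps cover its range. For (Z3), one of $\pm\mathrm{Re}\,Z_w$ and $\pm\mathrm{Im}\,Z_w$ is at least $r$ at the point. Move within the cell to a corner keeping this inequality, and then follow an infinite primal or dual path given by the maximum principle. Property (Z4) follows from (Z1) and (Z2).

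Call $w$ \emph{univalent} if the rectangles $R_e$ have disjoint interiors. Equivalently, each generic point has at most one preimage, and it suffices to check this on a dense set of generic points. Pointwise limits of univalent functions are univalent.

\begin{lemma}\label{lem:univalent}
The coordinates of a realization $F$ with $F(o)=0$ are univalent. A univalent function that vanishes on a face is identically zero.
\end{lemma}

\begin{proof}
Let $w$ be a coordinate, and let $\lambda$ not be a value of $w$ at a vertex. The edges on which $w$ takes the value $\lambda$ are crossed in order by a single line, and their higher endpoints all lie on the same side of it. By \eqref{eq:conj}, $w^*$ is strictly monotone along this line. So the rectangles of these edges do not overlap, and $w$ is univalent.

Now let $w$ be univalent, zero on some face, and not identically zero. Then there is a face $pqr$ on which $w=0$ such that $w\ne0$ at some neighbor of $p$. Walk along the link of $p$ from $q$ and from $r$ in opposite directions, stopping just before the first vertex with $w\neq0$. We reach distinct vertices $q'$ and $r'$.

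Each of $p,q',r'$ has $w=0$ and has a neighbor with $w\ne0$. So $J_p,J_{q'},J_{r'}$ are nondegenerate segments of the imaginary axis. They have a common point, because $w^*$ is constant on the faces at $p$ that we passed between $q'$ and $r'$. Hence two of them share an interval. By (Z2), two distinct rectangles overlap, a contradiction.
\end{proof}

For a continuous function $\chi$ on $T$, put
\[
\D(\chi)=\sum_{\text{cells }\sigma}(\osc_\sigma\chi)^2.
\]
By recurrence, every finite set has capacity zero. Interpolating vertex functions over the cells in the same way as $\mathrm{Re}\,Z_w$, we obtain \emph{cutoffs}: continuous functions $\eta:T\to[0,1]$ that vanish on a prescribed compact set, equal $1$ outside some $T_k$, and have $\D(\eta)$ as small as we wish.

\begin{lemma}\label{lem:cross}
Let $\chi_1,\chi_2:T\to[0,1]$ be continuous. Suppose that for $(i,j)=(1,2)$ and $(2,1)$ there is a point $x_i$ joined to the base point within $\{\chi_i=0\}$ and to infinity within $\{\chi_j=1\}$. Then $\D(\chi_1)\D(\chi_2)\ge1$.
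\end{lemma}

\begin{proof}
Take a cutoff $\eta$ that vanishes on the two paths to the base point, and put $\tilde\chi_i=\max(\chi_i,\eta)$. Then $\D(\tilde\chi_i)\le\D(\chi_i)+\D(\eta)$. Join the two paths to infinity within $\{\eta=1\}$. We obtain a loop whose image under $(\tilde\chi_1,\tilde\chi_2)$ runs along the four sides of the unit square in order. So the image of $T$ covers the square, and
\[
1\le\sum_\sigma\osc_\sigma\tilde\chi_1\cdot\osc_\sigma\tilde\chi_2\le\sqrt{\D(\tilde\chi_1)\D(\tilde\chi_2)}.
\]
Now let $\D(\eta)\to0$.
\end{proof}

For $s>0$, let $U_w(s)$ be the component of $\{\|Z_w\|<s\}$ that contains the base point. These sets exhaust $T$ as $s\to\infty$, and $\|Z_w\|=s$ on $\partial U_w(s)$. Define a continuous function by
\[
\chi_{w,s}=\bigl(\|Z_w\|/s-1\bigr)_+\ \text{ on }U_w(2s),\qquad\chi_{w,s}=1\ \text{ elsewhere}.
\]

\begin{lemma}\label{lem:energy}
If $w$ is univalent and nonconstant, then $\D(\chi_{w,s})\le C$ and $U_w(s)$ is relatively compact.
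\end{lemma}

\begin{proof}
Cells have convex images, so $\osc_\sigma\chi_{w,s}\le\diam(Z_w(\sigma)\cap Q_{2s})/s$. The rectangles have aspect ratio at most $D$, so $\diam(R_e\cap Q_{2s})^2\le C\area(R_e\cap Q_{3s})$. By (Z2), the image of any other cell is a segment covered by the rectangles of at most $\max(D,3)$ adjacent edges. Since the rectangles do not overlap,
\[
\D(\chi_{w,s})\le Cs^{-2}\sum_e\area(R_e\cap Q_{3s})\le Cs^{-2}\area(Q_{3s})\le C.
\]

By recurrence $w$ is unbounded, so $\|Z_w(x_2)\|\ge2s$ for some $x_2$. Let $\eta$ be a cutoff that vanishes on a path from the base point to $x_2$ and equals $1$ outside $T_k$. If $U_w(s)$ is not relatively compact, it contains a point $x_1\notin T_k$. By (Z3), Lemma \ref{lem:cross} applies to $\chi_{w,s}$ and $\eta$. It gives $C\D(\eta)\ge1$, which is false for a suitable $\eta$.
\end{proof}

For unimodal functions, a single cell cannot span many scales.

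\begin{lemma}\label{lem:span}
Let $w$ be nonconstant, univalent and unimodal. For all large $s$, every cell that meets $U_w(s)$ is contained in $U_w(Cs)$.
\end{lemma}

\begin{proof}
Measure the distance between cells by chains of intersecting cells. Let $N=N(D)$ be a large integer, chosen below, and let $\sigma$ meet $U_w(s)$. The finitely many cells within distance $N$ of the base point lie in $U_w(s)$ for large $s$, so assume that $\sigma$ is not one of them.

Put $L=\diam Z_w(\sigma)$. By Lemma \ref{lem:ring}, every face $f$ whose triangle is within distance $N+2$ of $\sigma$ has $\osc_fw\ge L/C_N$, where $C_N\ge1$ depends only on $N$ and $D$. It suffices to show that $L<C_N^2s$. Suppose not, and put $t=\sqrt{sL}$, so that $s\le t\le L/C_N$.

A path in $U_w(s)$ from $\sigma$ to the base point meets at least $N$ cells within distance $N$ of $\sigma$. For each of them, (Z2) gives an edge $e$, belonging or adjacent to that cell, such that $R_e$ meets $Q_s$. If $\diam R_e<t$, replace $e$ by the edge with the largest increment in a face containing $e$. The new rectangle touches the old one and has diameter at least $L/C_N\ge t$. In either case we have found, within distance $3$ of the cell, an edge whose rectangle has diameter at least $t$ and meets $Q_{2t}$.

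These rectangles do not overlap and have bounded aspect ratio, so there are at most $C$ of them. Each serves at most $C$ cells. This is a contradiction once $N>C^2$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $w$ be univalent, and let $w'$ be nonconstant, univalent and unimodal. Then $w+tw'$ is univalent for every $t\in\R$.
\end{proposition}

\begin{proof}
The set of $t$ for which $w+tw'$ is univalent is closed and contains $0$. We show that it is open. Replacing $w$ by $w+t_0w'$, it suffices to treat small $|t|$, and we may assume that $w$ is nonconstant.

For an integer $n$ and large $s'$, put $K=2^n$ and
\[
\chi=\frac1n\sum_{j=0}^{n-1}\chi_{w',2^js'}.
\]
This function vanishes on $U_{w'}(s')$ and equals $1$ outside $U_{w'}(Ks')$. If $\chi_{w',r}$ is nonconstant on a cell, that cell meets $U_{w'}(2r)$ and is not contained in $U_{w'}(r)$. By Lemma \ref{lem:span}, at most $C$ terms of the sum are nonconstant on any given cell. The Cauchy--Schwarz inequality and Lemma \ref{lem:energy} give $\D(\chi)\le C/n$. Fix $n$ so that $\D(\chi_{w,s})\D(\chi)<1$ for all $s$ and all large $s'$. We claim that for such $s$ and $s'$,
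\begin{equation}\label{eq:alt}
U_w(s)\subset U_{w'}(Ks')\qquad\text{or}\qquad U_{w'}(s')\subset U_w(2s).
\end{equation}
Otherwise $U_w(s)$ contains a point $x_1\in\partial U_{w'}(Ks')$, and $U_{w'}(s')$ contains a point $x_2\in\partial U_w(2s)$. By (Z3), this contradicts Lemma \ref{lem:cross} for $\chi_{w,s}$ and $\chi$.

We use the following form of Rouch\'e's theorem. Let $u$ be nonconstant and univalent, let $v$ be harmonic, and suppose that $\|Z_v\|\le r/2$ on $\partial U_u(r)$ for arbitrarily large $r$. Then $u+v$ is univalent. Indeed, let $z$ be generic for both $u$ and $u+v$. For such $r$ with $r>2\|z\|$, the linear homotopy gives
\[
\deg(Z_{u+v},U_u(r),z)=\deg(Z_u,U_u(r),z)\le1.
\]
Since the sets $U_u(r)$ exhaust $T$, (Z4) shows that $z$ has at most one preimage under $Z_{u+v}$.

Now apply \eqref{eq:alt} with $s=\epsilon s'$.

\textbf{Case 1.} For some $\epsilon>0$, the first inclusion holds for arbitrarily large $s'$. Then $\|Z_{w'}\|\le Ks/\epsilon$ on $\partial U_w(s)$. Taking $u=w$ and $v=tw'$, we see that $w+tw'$ is univalent for $|t|\le\epsilon/(2K)$.

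\textbf{Case 2.} For every $\epsilon>0$, the second inclusion holds for all large $s'$. Given $t\ne0$, take $\epsilon=|t|/4$. Then $\|Z_{w/t}\|\le s'/2$ on $\partial U_{w'}(s')$. Taking $u=w'$ and $v=w/t$, we see that $w+tw'$ is univalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}(a)]
Let $F$ and $F'$ be realizations. After composing with affine maps, they agree on $f_0$ and vanish at $o$. Let $w$ and $w'$ be corresponding coordinates. Both are unimodal, and both are univalent by Lemma \ref{lem:univalent}. By Proposition \ref{prop:linear}, $w-w'$ is univalent. It vanishes on $f_0$, so it is zero by Lemma \ref{lem:univalent}. Hence $F=F'$.
\end{proof}

It follows that, for a recurrent network of bounded geometry, Tutte embeddings normalized on one face converge to the same limit for every exhaustion and every choice of boundary polygons.

\section{Realizations of transient networks}\label{sec:transient}

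\begin{proof}[Proof of Theorem \ref{thm:unif}(b)]
Let $\Omega$ be a nonempty bounded convex open set, and let $\Gamma:\R/\Z\to\partial\Omega$ be a Lipschitz homeomorphism. Fix $o\in V$. Formula \eqref{eq:conj} defines a conjugate $\theta_n$ of $G_n(o,\cdot)$ on the faces of $T_n$. It takes values in $\R/\Z$, because the total current out of $o$ is $1$.

Assign to each interior vertex the value of $\theta_n$ on one incident face. Assign to each boundary vertex the value on the face along the following boundary edge. By \eqref{eq:hm}, with a suitable choice of sign, $\theta_n$ goes once around the circle along $\partial T_n$, increasing by $\omega_n(o,z)$ at $z$. Put
\[
\epsilon_m=\sup\{G(o,p):p\notin\operatorname{int}T_m\}.
\]
Lemma \ref{lem:decay}(b) gives $\epsilon_m\to0$. Together with \eqref{eq:hm}, it also gives $\max_z\omega_n(o,z)\to0$. Hence, for the walk started at $o$, the law of $\theta_n(X_{\tau_n})$ converges to the uniform distribution.

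Let $F_n$ be the harmonic extension of $\Gamma\circ\theta_n$ from $\partial T_n$. Along an edge $pq$, the change of $\theta_n$ is at most the sum of the absolute currents through the edges at $p$ and $q$. Write $\En_n$ for the energy on $T_n$. By bounded geometry and the Dirichlet principle,
\[
\En_n(F_n)\le\En_n(\Gamma\circ\theta_n)\le C\,\En(G_n(o,\cdot))=C\,G_n(o,o)\le C\,G(o,o)=:M,
\]
where $C$ depends on $D$ and $\Gamma$. By the maximum principle, $G_n(o,\cdot)-G_m(o,\cdot)\le\epsilon_m$ for $m<n$. Since $F_n(X_{k\wedge\tau_n})$ is a martingale,
\begin{equation}\label{eq:mart}
\mathbb E_o\bigl|F_n(X_{\tau_n})-F_n(X_{\tau_m})\bigr|^2=\sum_p(G_n-G_m)(o,p)\sum_{q\sim p}c_{pq}|F_n(q)-F_n(p)|^2\le2M\epsilon_m.
\end{equation}

The maps $F_n$ take values in $\overline\Omega$, so a subsequence converges pointwise to some $F:V\to\overline\Omega$. Let $n\to\infty$ and then $m\to\infty$ in \eqref{eq:mart}. We find that the law of $F(X_{\tau_m})$ converges to the image of the uniform distribution under $\Gamma$. In particular, the closure of $F(V)$ contains $\partial\Omega$.

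An arbitrarily small perturbation puts the boundary values of $F_n$ in strictly convex position. So $F$ is also a limit of Tutte embeddings. By Proposition \ref{prop:limit}, it is a realization on a convex open subset of $\overline\Omega$ whose closure contains $\partial\Omega$. This subset is $\Omega$.

Finally, the coordinates of $F$ are nonconstant bounded harmonic functions. By \cite[Theorem 1.1]{LLLR}, there is no realization on $\R^2$.
\end{proof}

\section{The Liouville property of Delaunay triangulations}\label{sec:examples}

In this section we prove Theorem \ref{thm:examples}. A discrete set $V\subset\R^d$ with convex hull $\R^d$ has bounded Voronoi cells and a locally finite Delaunay triangulation. Two points are \emph{neighbors} if their cells share a facet; all other edges have weight zero. Both constructions use the fact that a new point at distance $R$ from $p$ does not change $C_p$ within distance $R/2$ of $p$.

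\begin{proof}[Proof of Theorem \ref{thm:examples}(a)]
Let $V$ consist of the points
\[
m_n=(0,H_n),\qquad s_n^\pm=(\pm x_n,H_n),\qquad b_n=(0,-B_n),\qquad n\ge0,
\]
where $x_0=H_0=1$ and $x_{n+1}=x_n(H_{n+1}+B_n)/(H_n+B_n)$. The numbers $B_0,H_1,B_1,H_2,\dots$ are chosen in this order, each sufficiently large in terms of the earlier ones. The points $b_n,s_n^\pm,s_{n+1}^\pm$ are collinear, and $x_n\to\infty$. The points chosen before $b_{n+1}$ have as convex hull the triangle $b_ns_{n+1}^+s_{n+1}^-$. Its half-width at height $0$ is at least $x_n/2$, so these triangles exhaust the plane.

For $n\ge1$, the cell of $m_n$ lies in $\{|x|\le x_n/2,\ y\ge H_n/2\}$. Seen from a point of this region:
\begin{itemize}
\item $s_k^\pm$ with $k>n$ is farther than $m_k$;
\item every $b_k$ is farther than $m_0$;
\item $s_k^\pm$ with $k<n-1$ is farther than one of $s_{n-1}^\pm$, since $H_n$ is large.
\end{itemize}
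So the neighbors of $m_n$ are among $m_{n\pm1},s_n^\pm,s_{n-1}^\pm$. Likewise, those of $m_0$ are among $m_1,s_0^\pm,b_0$. The points $m_n$ and $m_{n+1}$ are neighbors, since the closed disk with diameter $m_nm_{n+1}$ contains no other point of $V$.

Define $v$ to be zero off $\{m_n\}$, with $v(m_0)=1$ and $\Delta_cv(m_n)=0$ for all $n$. These equations determine $v(m_{n+1})\ge v(m_n)\ge1$ recursively from the choices up to $H_{n+1}$. The function $\nu=\Delta_cv$ is nonnegative and supported on $b_0$ and the points $s_n^\pm$, and
\[
\nu(s_n^\pm)=c_{s_n^\pm m_n}v(m_n)+c_{s_n^\pm m_{n+1}}v(m_{n+1}).
\]
The facet between $s_n^\pm$ and $m_{n+1}$ lies on a nonvertical line and in the strip $|x|\le x_{n+1}/2$. Hence $\nu(s_n^\pm)\le N_n$, where $1\le N_0\le N_1\le\cdots$ and $N_n$ is known before $B_{n+1}$ is chosen.

At that moment, $s_n^\pm$ and $s_{n+1}^\pm$ are consecutive points on a side of the convex hull, so their cells share a half-line. All later points have norm at least $B_{n+1}$. By taking $B_{n+1}$ large, we therefore ensure that the edges $s_n^\pm s_{n+1}^\pm$ have weight at least $2^nN_n$. Bounding the effective resistance to infinity by the resistance of a path gives
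\[
G(s_n^\pm,s_n^\pm)\le\sum_{k\ge n}\frac1{2^kN_k}\le\frac{2^{1-n}}{N_n}.
\]
Thus $\sum_zG(z,z)\nu(z)<\infty$. Since $G(p,z)\le\min(G(p,p),G(z,z))$, the function
\[
u(p)=v(p)+\sum_zG(p,z)\nu(z)
\]
is finite, positive and harmonic. It satisfies $u(m_n)\ge1$, while $u(s_n^\pm)\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(b)]
Let $e_n$ be the coordinate vectors of $\R^d$, with indices taken modulo $d$. Start with $a_0=e_{-2}$ and $a_1=e_{-1}$. At step $n\ge0$, add the points
\[
a_{n+2}=a_n+R_ne_n,\qquad b_n=a_n-2^{n+3}R_ne_n,
\]
where $R_n\ge n(1+|a_n|)$ is an integer, large in terms of all earlier choices. The resulting set $V$ is discrete. Every nonzero linear function is unbounded above on it, so its convex hull is $\R^d$.

Since $d\ge3$, induction shows that among the points present before step $n$, the point $a_n$ alone maximizes the $e_{n-2}$-coordinate and $a_{n+1}$ alone maximizes the $e_{n-1}$-coordinate. So the cell of $a_n$ with respect to these points contains arbitrarily large balls with centers on the ray $a_n+\R_+e_{n-2}$. Choose such a ball, with center $\xi$ and radius $\rho$. Take all points added after step $n$ so far away that their bisectors with $a_n$ miss it.

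The final cell $C$ of $a_n$ lies in the slab between its bisectors with $a_{n+2}$ and $b_n$. This slab contains $\xi$, and its width $W$ does not depend on $\rho$. Let $S_+$ and $S_-$ be the areas of the facets shared with $a_{n+2}$ and $b_n$, and let $S$ be the total area of the other facets.

The hyperplanes of the other facets are at distance at least $\rho$ from $\xi$, so $\rho S\le d\operatorname{vol}(C)$. The projection of $C$ along $e_n$ has area at most $S_++S$, so
\[
\operatorname{vol}(C)\le W(S_++S),\qquad S_-\le S_++S.
\]
Therefore $S/S_+\to0$ as $\rho\to\infty$. Distinct points of $V\subset\Z^d$ are at distance at least $1$. Hence, for $\rho$ large, the probability that the walk at $a_n$ does not jump to $a_{n+2}$ is at most
\[
\frac{S_-/(2^{n+3}R_n)+S}{S_+/R_n}\le2^{-n-2}.
\]
Let $u(p)$ be the probability that the walk from $p$ eventually stays in $\{a_0,a_2,a_4,\dots\}$. This function is bounded and harmonic, with $u(a_0)\ge2/3$ and $u(a_1)\le1/6$.
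\end{proof}

\end{document}
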